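\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rad}{rad}
\algrenewcommand\algorithmicrequire{\textbf{Input}:}
\algrenewcommand\algorithmicensure{\textbf{Output}:}

\title{Certified isotopic approximation in every dimension and codimension via subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
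We give a subdivision algorithm that computes a piecewise-linear, ambient isotopic approximation to the zero set of a smooth map from $\RR^n$ to $\RR^m$, for all $n$ and $m$. It also approximates transverse arrangements. A box is accepted as soon as it excludes the zero set or its interval Jacobian has full rank, and the test never looks outside the box. For hypersurfaces this is the parametrizability test, for which non-local algorithms were known in dimensions two and three. With a slightly stronger test, the output has size linear in the number of boxes. We also find the resolution needed on a uniform Freudenthal--Kuhn triangulation. Simplices of diameter of order $1/\log n$ suffice, where the previous bound was of order $n^{-5/2}$, and this order is optimal when $m\ge n/2$.
\end{abstract}

\section{Introduction}

The algorithms of \citet{PV} mesh an implicit curve or surface with the correct topology, although they never determine the topology inside an individual box of their subdivision. \citet{LY} and \citet{LYY} showed that this non-local approach works with a much weaker stopping rule. Their rule is the parametrizability test of \citet{Snyder}, which asks only that some partial derivative be nonzero throughout the box. Their proofs analyze configurations in squares and cubes, and the extension to higher dimensions was left open. This paper gives that extension, in every codimension.

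The problem is the following. Let $R\subseteq\RR^n$ be a cube and let $f=(f_1,\dots,f_m):R\to\RR^m$ be a $C^1$ map. We can evaluate $f$ at dyadic points, and we can enclose $f$ and its Jacobian $Df$ over boxes by interval arithmetic. We seek a piecewise-linear map $g$ such that an ambient isotopy of $R$ carries the zero set $\cV(f)$ to $\cV(g)$. More generally, we ask for one isotopy that carries every $\cV(f_i)$ to $\cV(g_i)$. Our only assumption on $f$ is transversality, inside $R$ and on its faces. We treat topological correctness, and we do not consider prescribed bounds on the Hausdorff distance.

The difficulty is that neighboring boxes can pass the test for unrelated reasons. The gradient enclosures $(1,[-2,2])$ and $([-2,2],1)$ both exclude zero, yet zero is an average of a vector from each. So the enclosures do not supply the hypothesis of a nonsmooth implicit function theorem along the common side. We use instead the fact that the test is unaffected when the columns of the Jacobian are multiplied by positive numbers. This allows us to flatten a piecewise-linear map across the sides of all boxes at once. We obtain three results.
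\begin{enumerate}
\item Take any cover of $R$ by boxes that pass the test, of arbitrary sizes and shapes. The data recorded by the test determine the isotopy type (Theorem~\ref{thm:rigid}). The rank condition is essentially necessary for this (Example~\ref{ex:necessary}).
\item An adaptive algorithm computes the approximation from this test alone (Theorem~\ref{thm:algorithm}). With a widened test, its output is linear in the number of boxes (Theorem~\ref{thm:linear}). For the unwidened test we do not prove a linear bound, but a variant has output of polynomial size in each fixed dimension (Corollary~\ref{cor:grid}).
\item On a uniform Freudenthal--Kuhn triangulation, interpolation is topologically correct once the simplices have diameter less than $\rho/(\log_2 n+3)$, where $\rho$ measures the conditioning of $f$ (Theorem~\ref{thm:upper}). The logarithm cannot be removed (Theorem~\ref{thm:lower}).
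\end{enumerate}

\subsection{Previous work}

\citet{Galehouse} gave a subdivision algorithm for hypersurfaces in any dimension, based on a different test. The subdivision step of Plantinga and Vegter is analyzed in all dimensions by \citet{BGT} and \citet{CET}. Arrangements of plane curves are treated by \citet{LSVY} and \citet{BB}. For two plane curves, our rank condition is the cross-product test of Burr and Byrd. They apply it to a neighborhood of each box, together with the tests of Plantinga and Vegter, and they use only signs at the vertices. We apply it to the box alone, but we use the values at the vertices. In higher codimension, \citet{ME} treat two-dimensional solution sets by determining the topology in each subdomain, and \citet{BHL} cover surfaces by boxes certified with a Krawczyk test.

Piecewise-linear interpolation is a classical way to approximate implicit manifolds \citep{AG}. \citet{BCV} proved its isotopic correctness for surfaces under checkable conditions. \citet{BW} proved it in every dimension and codimension on sufficiently fine triangulations, and they are the closest earlier work in that generality. From them we take the strategy of following the straight-line homotopy between a map and its interpolant by means of a nonsmooth implicit function theorem.

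For maps of bounded complexity on Coxeter--Freudenthal--Kuhn triangulations, the known sufficient condition on the simplex diameter $D$ is $1/D=\Omega(n^{5/2})$ \citep{BKW}. This condition enters the cost of their tracing algorithm, which is polynomial in $n$ and $1/D$. We replace $n^{5/2}$ by $\log n$ when second derivatives are measured by the Lipschitz constant of $Df$. If the Hessians of the components are bounded separately instead, the replacement is at worst $\sqrt m\log n$.

\subsection{Outline}

Section~\ref{sec:background} defines the predicates and collects the topological tools. Section~\ref{sec:rigid} proves that the predicates determine the isotopy type. Section~\ref{sec:algorithm} turns this into an adaptive algorithm. Section~\ref{sec:complexity} contains the adaptive and nonadaptive bounds, and Section~\ref{sec:examples} gives examples.

\section{Background}\label{sec:background}

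Let $R=\prod_j[a_j,b_j]$. All boxes are closed and axis-aligned, with nonempty interior. For $x\in R$, let $T(x)=\{j:a_j<x_j<b_j\}$. These are the directions tangent to the smallest face of $R$ containing $x$. For a box $B\subseteq R$, let $T(B)=\bigcap_{x\in B}T(x)$. We write $\RR^T$ for the span of the $e_j$ with $j\in T$. We write $F_I$ for the components of a map $F$ indexed by $I$, and $A_{I,T}$ for a submatrix. Norms are Euclidean or operator norms unless marked otherwise.

For a sign vector $s\in\{-1,0,1\}^m$, let $Z(s)=\{i:s_i=0\}$ and $\cV_s(F)=\{x\in R:\sgn F(x)=s\}$. We fix a nonempty set $\Sigma$ of sign vectors that is closed under replacing entries by $0$. It specifies what we approximate. The choice $\Sigma=\{0\}$ gives the zero set, and the choice of all sign vectors gives the whole arrangement. Other choices give manifolds with boundary and corners.

\begin{definition}
For $F,G:R\to\RR^m$, we write $F\simeq G$ if there is an ambient isotopy of $R$ that preserves each face of $R$ and carries $\cV_s(F)$ to $\cV_s(G)$ for every $s\in\Sigma$.

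A $C^1$ map $f$ is \emph{transverse} if $Df(x)_{Z(s),T(x)}$ has rank $|Z(s)|$ whenever $s=\sgn f(x)$ belongs to $\Sigma$.
\end{definition}

\subsection{Predicate details}

\begin{definition}\label{def:label}
A \emph{label} on a box $B$ is a pair $(s,J)$, where $s$ is a sign vector and $J$ is an $m\times n$ matrix of compact intervals. The label is \emph{valid} if $s\notin\Sigma$, or if every matrix in $J_{Z(s),T(B)}$ has rank $|Z(s)|$.

A continuous map $F$ \emph{conforms} to the label if
\begin{enumerate}
\item $\sgn F_i=s_i$ on $B$ whenever $s_i\neq0$, and
\item $(F_i(y+\alpha e_j)-F_i(y))/\alpha\in J_{ij}$ for all $i\in Z(s)$, all $j$, and all $y,\,y+\alpha e_j\in B$ with $\alpha\neq0$.
\end{enumerate}
A \emph{certificate} is a finite cover of $R$ by boxes with valid labels. A map conforms to a certificate if it conforms to every label in it.
\end{definition}

Let $\square f(B)$ and $\square Df(B)$ be entrywise interval enclosures of $f$ and $Df$ on $B$. We assume that their widths tend to zero as $B$ shrinks to a point. Let $s(B)_i$ be the sign of $\square f_i(B)$ if this interval excludes zero, and $0$ otherwise. For an interval matrix $J$, define its \emph{widening} by
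\[
J^+_{ij}=J_{ij}+[-1,1]\sum_{l=1}^n\rad(J_{il}),
\]
where $\rad$ is half the width. The predicate $C(B)$ holds if the label $(s(B),\square Df(B))$ is valid. The predicate $C^+(B)$ holds if $(s(B),\square Df(B)^+)$ is valid. By the mean value theorem, $f$ conforms to both labels.

\begin{remark}
Let $m=1$ and let $B$ be disjoint from $\partial R$. Then $C(B)$ says that $0\notin\square f(B)$ or that $0\notin\square\partial_jf(B)$ for some $j$. This is the stopping rule of \citet{LYY}. It follows from the rule of \citet{PV} evaluated on the same enclosures, since $\sum_j\square\partial_jf(B)\cdot\square\partial_jf(B)$ contains zero when every factor does.

In general, an interval matrix $J$ has a member with dependent rows exactly when some $\ell\ne0$ satisfies $0\in\sum_i\ell_iJ_{ij}$ for every column $j$. This is a linear feasibility problem once the signs of the $\ell_i$ are fixed.
\end{remark}

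\subsection{Topological details}

We need an isotopy lemma for Lipschitz maps. It is a form of the nonsmooth implicit function theorem \citep[cf.][]{Clarke,BW}. We include a proof because we must preserve several zero sets and the faces of $R$ at once.

\begin{definition}
A Lipschitz map $F:R\to\RR^m$ is \emph{regular} if the following holds at every $x$ with $s=\sgn F(x)\in\Sigma$. With $I=Z(s)$, there are a linear map $E:\RR^I\to\RR^{T(x)}$ and a number $\theta<1$ such that
\begin{equation}\label{eq:regular}
\|F_I(y+Eu)-F_I(y)-u\|\le\theta\|u\|
\end{equation}
whenever $y$ and $y+Eu$ are points of $R$ sufficiently close to $x$.
\end{definition}

A transverse $C^1$ map is regular: take for $E$ a right inverse of $Df(x)_{I,T(x)}$.

\begin{lemma}\label{lem:stable}
If $F$ is regular, there is an $\varepsilon>0$ such that $F+P\simeq F$ for every map $P$ whose supremum norm and Lipschitz constant are less than $\varepsilon$.
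\end{lemma}

\begin{proof}
For each $x\in R$, choose $r>0$ such that $U=\{y\in R:\|y-x\|<3r\}$ has three properties.
\begin{itemize}
\item The components of $F$ that are nonzero at $x$ are bounded away from zero on $U$.
\item Inequality \eqref{eq:regular} holds on $U$ if $\sgn F(x)\in\Sigma$.
\item For $j\in T(x)$, the distance from $x_j$ to $\{a_j,b_j\}$ exceeds $3r$.
\end{itemize}
Finitely many of the concentric open balls of radius $r$ cover $R$. Let $\chi_1,\dots,\chi_K$ be a Lipschitz partition of unity subordinate to them. We add the maps $\chi_kP$ to $F$ one at a time. So fix $k$, let $x,r,U$ belong to the $k$th ball, and put
\[
H_t=F+(\chi_1+\dots+\chi_{k-1}+t\chi_k)P,\qquad 0\le t\le1.
\]
It suffices to show that $H_0\simeq H_1$ when $\varepsilon$ is small. Let $s=\sgn F(x)$ and $I=Z(s)$. For small $\varepsilon$, the $i$th component of $H_t$ has sign $s_i$ on $U$ for every $i\notin I$.

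If $s\notin\Sigma$, then no sign vector of $H_t$ on $U$ lies in $\Sigma$, because replacing some of its entries by $0$ gives $s$. Since $H_0=H_1$ outside $U$, the identity is the required isotopy.

Suppose that $s\in\Sigma$. For small $\varepsilon$, each $H_t$ satisfies \eqref{eq:regular} on $U$ with $\theta'=(1+\theta)/2$ in place of $\theta$. Choose $\beta>0$ with $\|E\|\beta<r$, and assume that $\varepsilon\le(1-\theta')\beta$. Let $y\in R$ satisfy $\|y-x\|\le2r$, and let $t,t'\in[0,1]$. Then $y+Eu\in U$ for $\|u\|\le\beta$, and
\[
u\longmapsto u-(H_{t'})_I(y+Eu)+(H_t)_I(y)
\]
is a $\theta'$-contraction of the ball $\|u\|\le\beta$ into itself. Its fixed point $u$ depends continuously on $(y,t,t')$, and $u=0$ when $\chi_k(y)=0$. Define $h_{t,t'}(y)=y+Eu$, and extend $h_{t,t'}$ to $R$ by the identity.

If $\|y-x\|\le r$, then $h_{t,t'}(y)$ is within $2r$ of $x$, and $-u$ is the fixed point for $(h_{t,t'}(y),t',t)$. All other points are fixed by both $h_{t,t'}$ and $h_{t',t}$. Hence these two maps are inverse to each other, and $h_{0,t}$ is an ambient isotopy. It preserves the faces of $R$, since it changes only coordinates in $T(x)$ and keeps each of them in $(a_j,b_j)$. Finally, $\sgn H_1(h_{0,1}(y))=\sgn H_0(y)$ for every $y\in R$.
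\end{proof}

\begin{corollary}\label{cor:path}
If $(1-t)F+tG$ is regular for every $t\in[0,1]$, then $F\simeq G$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:stable}, the equivalence class of $(1-t)F+tG$ is locally constant in $t$.
\end{proof}

Let $g:R\to\RR^m$ be continuous and affine on each cell of a finite polyhedral subdivision $\cT$ of $R$. We call $g$ \emph{generic} for $\cT$ if, for every cell $\tau$ and every nonempty $I$ such that $g_I$ has a zero in $\tau$, the affine map $g_I|_\tau$ has rank $|I|$. The usual lexicographic perturbation \citep{AG} achieves this.

\begin{lemma}\label{lem:generic}
The map $g+(\varepsilon,\varepsilon^2,\dots,\varepsilon^m)$ is generic for all but finitely many $\varepsilon$.
\end{lemma}

\begin{proof}
If $g_I|_\tau$ has rank less than $|I|$, its image lies in an affine hyperplane of $\RR^I$. The curve $(-\varepsilon^i)_{i\in I}$ meets this hyperplane only at the roots of a nonzero polynomial.
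\end{proof}

\begin{lemma}\label{lem:product}
Let $g$ be generic, let $x$ lie in the relative interior of the cell $\tau$, and let $I=Z(\sgn g(x))$. There is a linear map $E$ from $\RR^I$ to the space of directions of $\tau$ such that
\[
g_I(y+Eu)=g_I(y)+u
\]
whenever $y,y+Eu\in R$ are sufficiently close to $x$. In particular, $g$ is regular.
\end{lemma}

\begin{proof}
Let $E$ be a right inverse of the linear part of $g_I|_\tau$. Every cell that comes close enough to $x$ has $\tau$ as a face. Near $x$, it coincides with its tangent cone at $x$, which is invariant under the directions of $\tau$. So $y$ and $y+Eu$ lie in a common cell containing $\tau$, and $g$ is affine on that cell. The directions of $\tau$ lie in $\RR^{T(x)}$ because $\tau\subseteq R$ has $x$ in its relative interior.
\end{proof}

\section{Comparing maps with a common certificate}\label{sec:rigid}

Fix a certificate, a $C^1$ map $f$ that conforms to it, and a piecewise-linear map $g$ that conforms to it. We compare $f$ and $g$ through an intermediate $C^1$ map $G$. An ordinary mollification of $g$ would mix derivatives from different boxes. To prevent this, we first collapse a neighborhood of each side onto that side.

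\subsection{Smoothing across the sides of boxes}

Let $W_j$ be the set of $j$th coordinates of the corners of the boxes in the certificate. It contains $a_j$ and $b_j$. Let $\delta>0$ be less than a quarter of the smallest gap in any $W_j$. Define a continuous nondecreasing function $\phi_j:\RR\to[a_j,b_j]$ as follows.
\begin{itemize}
\item It equals $c$ on $[c-\delta,c+\delta]$ for each $c\in W_j$, and it is constant on each component of $\RR\setminus[a_j,b_j]$.
\item It is the identity at the points of $[a_j,b_j]$ whose distance from $W_j$ is at least $2\delta$.
\item It is affine on the remaining intervals.
\end{itemize}
Then $|\phi_j(t)-t|\le\delta$ on $[a_j-\delta,b_j+\delta]$. Put $\Phi(x)=(\phi_1(x_1),\dots,\phi_n(x_n))$ and
\[
G(x)=\frac1{(2\delta)^n}\int_{[-\delta,\delta]^n}g(\Phi(x+z))\,dz.
\]

\begin{lemma}\label{lem:smoothing}
The map $G$ is $C^1$. Let $B$ be a box of the certificate with label $(s,J)$, and let $x\in B$. Then $\sgn G_i(x)=s_i$ whenever $s_i\ne0$. Moreover, there are numbers $\lambda_1,\dots,\lambda_n\ge0$ such that $\partial_jG_i(x)\in\lambda_jJ_{ij}$ for all $i\in Z(s)$ and all $j$.
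\end{lemma}

\begin{proof}
The derivative $\partial_jG(x)$ is the average of
\begin{equation}\label{eq:difference}
\frac{g(\Phi(x+z+\delta e_j))-g(\Phi(x+z-\delta e_j))}{2\delta}
\end{equation}
over the points $z\in[-\delta,\delta]^n$ with $z_j=0$. It is therefore continuous.

If $c<c'$ lie in $W_j$, then $\phi_j$ maps $[c-\delta,c'+\delta]$ into $[c,c']$. Hence $\Phi(x+z)\in B$ for every $z\in[-\delta,\delta]^n$. So $G_i(x)$ is an average of values of $g_i$ on $B$, which proves the claim on signs. The two arguments of $g$ in \eqref{eq:difference} lie in $B$ and differ by $2\delta\lambda_je_j$, where
\[
\lambda_j=\frac{\phi_j(x_j+\delta)-\phi_j(x_j-\delta)}{2\delta}\ge0.
\]
Since $g$ conforms to the label, the $i$th entry of \eqref{eq:difference} lies in $\lambda_jJ_{ij}$ for $i\in Z(s)$. So does its average.
\end{proof}

Some of the $\lambda_j$ vanish on the sides of the boxes. Any positive multiple of $f$ restores the lost columns.

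\begin{proposition}\label{prop:first}
For $0\le t<1$, the map $F_t=(1-t)f+tG$ is transverse, and hence regular.
\end{proposition}

\begin{proof}
Suppose that $s'=\sgn F_t(x)$ lies in $\Sigma$. Let $B$ be a box containing $x$, with label $(s,J)$. By Lemma~\ref{lem:smoothing}, $s'$ agrees with $s$ wherever $s$ is nonzero. Thus $Z(s')\subseteq Z(s)$ and $s\in\Sigma$. Since intervals are convex, for $i\in Z(s)$ we have
\[
\partial_j(F_t)_i(x)\in(1-t)J_{ij}+t\lambda_jJ_{ij}=(1-t+t\lambda_j)J_{ij}.
\]
The factor $1-t+t\lambda_j$ is positive and does not depend on $i$. So $DF_t(x)_{Z(s),T(B)}$ is obtained from a member of $J_{Z(s),T(B)}$ by rescaling its columns. Its rows are independent because the label is valid. Since $Z(s')\subseteq Z(s)$ and $T(x)\supseteq T(B)$, the rows of $DF_t(x)_{Z(s'),T(x)}$ are independent too.
\end{proof}

The second homotopy uses genericity in place of the certificate. Let $\cT$ be a subdivision on whose cells $g$ is affine. Let $\cT'$ be the result of cutting $\cT$ by all hyperplanes $x_j=c$ with $c\in W_j$.

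\begin{proposition}\label{prop:second}
Suppose that $g$ is generic for $\cT'$. If $\delta$ is small enough, then $(1-t)g+tG$ is regular for every $t\in[0,1]$.
\end{proposition}

\begin{proof}
Fix $x\in R$, and take $\tau\in\cT'$, $I$ and $E$ from Lemma~\ref{lem:product}. Choose $r>0$ such that the identity of that lemma holds on $U=\{y\in R:\|y-x\|_\infty<2r\}$ and such that $g_i$ has no zero on $U$ for $i\notin I$. We also require that $x_j$ have distance at least $2r$ from $W_j$ whenever $x_j\notin W_j$. Let $U'=\{y\in R:\|y-x\|_\infty<r\}$, and suppose that $3\delta<r$.

Let $y\in U'$ and $z\in[-\delta,\delta]^n$. Then $\|\Phi(y+z)-y\|_\infty\le2\delta$, so $\Phi(y+z)\in U$. In particular, $G_i$ has the same constant sign as $g_i$ on $U'$ for $i\notin I$.

Suppose that $y+Eu\in U'$ as well. If $x_j\in W_j$, then $\tau$ lies in the hyperplane through $x$ orthogonal to $e_j$, so $(Eu)_j=0$. If $x_j\notin W_j$, then $y_j+z_j$ and $(y+Eu)_j+z_j$ are more than $2\delta$ from $W_j$, so $\phi_j$ fixes both. Therefore
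\[
\Phi(y+Eu+z)=\Phi(y+z)+Eu.
\]
Applying $g_I$ and averaging over $z$ gives $G_I(y+Eu)=G_I(y)+u$.

Hence $H=(1-t)g+tG$ satisfies $H_I(y+Eu)=H_I(y)+u$ on $U'$. At any point $y\in U'$, the set $I'=Z(\sgn H(y))$ is contained in $I$, and $T(y)\supseteq T(x)$. So the restriction of $E$ to $\RR^{I'}$ gives \eqref{eq:regular} at $y$, with $\theta=0$. The sets $U'$ do not depend on $\delta$, and finitely many of them cover $R$. Any $\delta$ that is small enough for all of these works.
\end{proof}

\subsection{Topological correctness}

\begin{theorem}\label{thm:rigid}
Let $f$ be a $C^1$ map and let $g$ be a generic piecewise-linear map. If $f$ and $g$ conform to the same certificate, then $f\simeq g$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:product} and~\ref{lem:stable}, adding a small constant vector to $g$ does not change its equivalence class. It does not affect conformity either, since the boxes are compact. By Lemma~\ref{lem:generic}, we may therefore assume that $g$ is generic for $\cT'$. Choose $\delta$ as in Proposition~\ref{prop:second}. Then $G$ is regular, and $g\simeq G$ by Corollary~\ref{cor:path}. By Proposition~\ref{prop:first}, $(1-t)f+tG$ is also regular for all $t<1$. So $f\simeq G$.
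\end{proof}

The \emph{Freudenthal--Kuhn triangulation} of a rectilinear grid divides each cell into $n!$ simplices. These are the convex hulls of the increasing edge paths from the lowest corner of the cell to its highest corner.

\begin{corollary}\label{cor:grid}
Suppose that $R$ is covered by $N$ boxes satisfying $C$. Let $g$ interpolate $f$ linearly on the Freudenthal--Kuhn triangulation of the grid $W_1\times\dots\times W_n$, which has at most $n!\,(2N)^n$ simplices of dimension $n$. Then $f\simeq g+(\varepsilon,\dots,\varepsilon^m)$ for all sufficiently small $\varepsilon>0$.
\end{corollary}

\begin{proof}
Each box $B$ of the cover is a union of simplices. On such a simplex, the values of $g$ are convex combinations of values of $f$ on $B$. The $j$th column of $Dg$ is a difference quotient of $f$ along an edge parallel to $e_j$, so $Dg\in\square Df(B)$. Splitting a segment in $B$ among the simplices shows that $g$ conforms to the label of $B$. Now apply Lemma~\ref{lem:generic} and Theorem~\ref{thm:rigid}.
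\end{proof}

\section{Approximating on an adaptive subdivision}\label{sec:algorithm}

The grid in Corollary~\ref{cor:grid} extends the sides of every small box across all of $R$. In this section we keep the refinement adaptive. Let $R$ be a cube. A \emph{subdivision} is obtained by repeatedly splitting cubes into $2^n$ equal cubes. The unsplit cubes are its \emph{leaves}, and the \emph{level} of a cube is its number of ancestors. Two cubes \emph{touch} if they intersect.

\subsection{Triangulating a balanced subdivision}

A subdivision is \emph{balanced} if the widths of touching leaves differ by a factor of at most two. To balance a subdivision, we repeatedly split a leaf that touches a leaf of less than half its width. This never lowers the smallest width. The next bound is standard \citep[cf.][]{Moore}.

\begin{lemma}\label{lem:balance}
Balancing multiplies the number of leaves by at most $3^n$.
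\end{lemma}

\begin{proof}
Let $X$ be the set of cubes that were split originally. Let $X'$ be the set of dyadic cubes that touch a member of $X$ of the same level. Then $X\subseteq X'$ and $|X'|\le3^n|X|$. A subdivision with $k$ split cubes has $1+(2^n-1)k$ leaves, so it suffices to show that balancing splits only members of $X'$.

Suppose that this has been true so far, and that the leaf $B$ touches a leaf of less than half its width. The parent of that leaf lies in $X'$ and has a level $k$ greater than the level of $B$. So $B$ contains a cube of level $k$ whose grid position differs by at most two, in each coordinate, from that of some $B_0\in X$ of level $k$. The positions of their ancestors at any lower level differ by at most one. Thus $B$ touches an ancestor of $B_0$ of its own level, and $B\in X'$.
\end{proof}

For $x\in R$, let $k$ be the largest level of a leaf containing $x$. Let $c(x)$ be the relatively open face of the uniform grid of level $k$ that contains $x$. A cube of level $k$ contains either all of $c(x)$ or none of it. So every point of $c(x)$ has the same value of $k$, and the sets $c(x)$ partition $R$. We call them \emph{cells}. Each cell is a face of a leaf, and its boundary is a union of cells of the same or higher level.

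We triangulate $R$ by coning the boundary of each cell from its center, in order of increasing dimension. An $n$-simplex then corresponds to a chain of cells $c_0,\dots,c_n$ with $\dim c_k=k$ and $c_{k-1}\subseteq\partial c_k$. Its vertices are the centers $p_0,\dots,p_n$ of these cells.

\begin{lemma}\label{lem:count}
The triangulation has at most $4^nn!$ simplices of dimension $n$ per leaf.
\end{lemma}

\begin{proof}
The point $p_0$ is a corner of a leaf. The cell $c_k$ is determined by $c_{k-1}$ and the direction $\pm e_j$ that points from $p_{k-1}$ into $c_k$. So at most $2^nn!$ chains start at each corner.
\end{proof}

\begin{lemma}\label{lem:widen}
Suppose that the subdivision is balanced, and let $g$ interpolate $f$ linearly on its triangulation. Let $\tau$ be an $n$-simplex in a leaf $B'$, and let $J$ enclose $Df$ on a box $B\supseteq B'$. Then $Dg|_\tau\in J^+$. If $B'$ touches no smaller leaf, then $Dg|_\tau\in J$.
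\end{lemma}

\begin{proof}
Number the coordinates so that $c_k$ is parallel to $e_1,\dots,e_k$, and let $w_k$ be its width. Then $w_1\le\dots\le w_n$. Each $c_k$ with $k\ge1$ is a face of a leaf of width $w_k$ that contains $p_0$, so $w_n\le2w_1$. Thus the width doubles at most once along the chain. It does not double at all if $B'$ touches no smaller leaf.

Let $A=Dg|_\tau$. If $k=1$ or $w_k=w_{k-1}$, then $p_k-p_{k-1}$ is parallel to $e_k$. So the $k$th column of $A$ is a difference quotient of $f$, and $A_{ik}\in J_{ik}$. If $w_k=2w_{k-1}$, then
\[
p_k-p_{k-1}=\sum_{l\le k}t_le_l,\qquad |t_k|=\frac{w_k}2,\qquad |t_l|=\frac{w_k}4\quad(l<k).
\]
Fix a row $i$, and move from $p_{k-1}$ to $p_k$ one coordinate at a time. The mean value theorem gives $\alpha_l\in J_{il}$ with $\sum_{l\le k}t_lA_{il}=\sum_{l\le k}t_l\alpha_l$. For $l<k$ we already know that $A_{il}\in J_{il}$. Hence
\[
|A_{ik}-\alpha_k|\le\frac12\sum_{l<k}|\alpha_l-A_{il}|\le\sum_{l<k}\rad(J_{il}).\qedhere
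\]
\end{proof}

\subsection{The approximation algorithm}

Algorithm~\ref{alg:main} makes all of its interval evaluations in Step 1. The later steps refine only in boxes where the interpolant spoils the recorded label. This refinement plays the role of the splitting of ambiguous boxes in \citet{LY} and \citet{LYY}.

\begin{algorithm}[htb]
\caption{Isotopic approximation in any dimension and codimension}\label{alg:main}
\begin{algorithmic}[1]
\Require a cube $R$, a set $\Sigma$, a transverse $C^1$ map $f$, and a choice of predicate, $C$ or $C^+$
\Ensure a piecewise-linear map $g$ with $f\simeq g$
\State Subdivide $R$ until every leaf satisfies the predicate. Record these boxes $B$ with the labels $(s,J)$ used by the predicate.
\State Balance the subdivision, triangulate it, and let $g$ interpolate $f$.
\State For each recorded box $B$, let $J'$ be the smallest interval matrix that contains $J$ and the derivatives of $g$ on the $n$-simplices in $B$.
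\State In each recorded box $B$ for which $(s,J')$ is not valid, split every leaf that touches a smaller leaf. If any leaf was split, return to Step 2.
\State Choose $\varepsilon>0$ such that $g+(\varepsilon,\dots,\varepsilon^m)$ is generic and no nonzero value at a vertex changes its sign. Return this map.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:algorithm}
For every $n$, $m$ and $\Sigma$, and for either predicate, Algorithm~\ref{alg:main} terminates and its output $g$ satisfies $f\simeq g$.
\end{theorem}

\begin{proof}
If Step 1 did not terminate, there would be a nested sequence of rejected boxes $B$ shrinking to a point $x$. Eventually $s(B)=\sgn f(x)$ and $T(B)=T(x)$. The matrices $\square Df(B)$ and their widenings converge to $Df(x)$. Since $f$ is transverse and having independent rows is an open condition, the labels are eventually valid. This is a contradiction.

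If $(s,J')$ is not valid on $B$, then $J'\neq J$. By Lemma~\ref{lem:widen}, some leaf in $B$ touches a smaller leaf, so Step 4 splits a leaf. Neither Step 2 nor Step 4 creates a leaf smaller than the smallest recorded box. Hence the loop ends, and at that point all labels $(s,J')$ are valid.

The recorded boxes with these labels form a certificate, and $f$ conforms to it. The output conforms to it as well. Indeed, its values at the vertices in $B$ have the signs required by $s$, and its derivatives on $B$ lie in $J'$. Theorem~\ref{thm:rigid} now applies.
\end{proof}

In each simplex, the set $\cV_s(g)$ is a convex polyhedron given by $m$ linear conditions. So the approximation can be read off from $g$ one simplex at a time.

\section{Complexity Analysis}\label{sec:complexity}

We first bound the output of Algorithm~\ref{alg:main} in terms of the local behavior of $f$. We then determine how the required resolution of a uniform triangulation depends on the dimension. For a set $T$ of coordinates, let
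\[
\sigma_T(x)=\min_{\ell\in\RR^m,\ \|\ell\|=1}\big\|\big(\partial_j(\ell\cdot f)(x)\big)_{j\in T}\big\|.
\]
This number is positive exactly when the columns of $Df(x)$ indexed by $T$ have rank $m$. In that case they have a right inverse of norm $1/\sigma_T(x)$.

\subsection{Adaptive bounds}

\begin{theorem}\label{thm:linear}
Suppose that Algorithm~\ref{alg:main} uses $C^+$ and records $N$ boxes. Then Step 4 splits no leaf, and the output has at most $12^nn!\,N$ simplices of dimension $n$.
\end{theorem}

\begin{proof}
The recorded matrix is $\square Df(B)^+$, so $J'=J$ by Lemma~\ref{lem:widen}. The count follows from Lemmas~\ref{lem:balance} and~\ref{lem:count}.
\end{proof}

The number $N$ can be bounded by continuous amortization \citep[see][]{BGT}. For the rest of this section, let $\Sigma=\{0\}$. Suppose that all entries of $\square f(B)$ and $\square Df(B)$ have width at most $\Lambda$ times the width of $B$. Let $d_T(x)=\max_{j\notin T}\min\{x_j-a_j,b_j-x_j\}$, where an empty maximum is zero, and define
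\[
\mu(x)=\min_{T\subseteq\{1,\dots,n\}}\max\left\{\frac{\|f(x)\|_\infty}{\Lambda},\ \frac{\sigma_T(x)}{2n^2\Lambda},\ d_T(x)\right\}.
\]
This function is continuous. It is positive when $f$ is transverse, because $d_T(x)=0$ implies $T\supseteq T(x)$.

\begin{proposition}
With either predicate, Step 1 records at most $\max\{1,\int_R(2/\mu(x))^n\,dx\}$ boxes.
\end{proposition}

\begin{proof}
Let $B$ be a cube of width $w<\mu(x)$ containing $x$, and let $T=T(B)$. Then $d_T(x)\le w$. So either $\|f(x)\|_\infty>\Lambda w$ or $\sigma_T(x)>2n^2\Lambda w$. In the first case, $s(B)\ne0$. In the second case, $m\le n$. Every member of $\square Df(B)^+$ differs from $Df(x)$ by at most $(1+n/2)\Lambda w$ in each entry, and hence by at most $2n^2\Lambda w$ in norm. In both cases $C^+(B)$ holds, and so does $C(B)$.

A recorded box of width $w$, other than $R$, has a rejected parent of width $2w$. Thus $2w\ge\mu(x)$ at each of its points, and the box contributes at least $1$ to the integral.
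\end{proof}

\subsection{Nonadaptive bounds}

Suppose now that $R$ is tiled by cubes of width $h$, and let $g$ interpolate $f$ on their Freudenthal--Kuhn triangulation. The simplices have diameter $D=h\sqrt n$. Let $L>0$ be a Lipschitz constant for the Jacobian of $f$, and define
\[
\rho=\inf_{x\in R}\max\left\{\sqrt{\|f(x)\|/L},\ \sigma_{T(x)}(x)/L\right\}.
\]
The maximum is lower semicontinuous in $x$, so $\rho>0$ when $f$ is transverse.

Estimating each column of the Jacobian of $g$ separately would lose a factor of $\sqrt n$. We avoid this loss with the dyadic argument from the proof of the Rademacher--Menshov inequality.

\begin{lemma}\label{lem:gradient}
For every $n$-simplex $\tau$ and every $x\in\tau$, we have $\|Dg|_\tau-Df(x)\|\le LD(\log_2n+3)$.
\end{lemma}

\begin{proof}
After permuting coordinates, the vertices of $\tau$ are $v_k=v_0+h(e_1+\dots+e_k)$. Fix a unit vector $\ell\in\RR^m$. The function $\psi=\ell\cdot f$ has an $L$-Lipschitz gradient. The gradient $\gamma$ of $\ell\cdot g$ on $\tau$ has entries $\gamma_{k+1}=(\psi(v_{k+1})-\psi(v_k))/h$ for $0\le k<n$. For an integer $q\ge0$, let $[k]_q=2^q\lfloor k/2^q\rfloor$, and define $u^q\in\RR^n$ by
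\[
u^q_{k+1}=\partial_{k+1}\psi\big(v_{[k]_q}\big).
\]
Each entry of $\gamma-u^0$ has absolute value at most $Lh/2$, so $\|\gamma-u^0\|\le LD/2$.

Entry $k+1$ of $u^q-u^{q+1}$ vanishes unless $p=[k]_q$ is an odd multiple of $2^q$, in which case $[k]_{q+1}=p-2^q$. The entries belonging to one value of $p$ form a subvector of $\nabla\psi(v_p)-\nabla\psi(v_{p-2^q})$. This vector has norm at most $Lh\,2^{q/2}$. There are at most $n/2^q$ such values of $p$. Therefore
\[
\|u^q-u^{q+1}\|^2\le\frac n{2^q}\,L^2h^22^q=L^2D^2.
\]
For $q=\lceil\log_2n\rceil$ we have $u^q=\nabla\psi(v_0)$, which is within $LD$ of $\nabla\psi(x)$. Summing gives $\|\gamma-\nabla\psi(x)\|\le LD(\lceil\log_2n\rceil+3/2)$. Since $\ell$ was arbitrary, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:upper}
If $D(\log_2n+3)<\rho$, then $\cV(g)$ is ambient isotopic to $\cV(f)$.
\end{theorem}

\begin{proof}
We show that $F_t=(1-t)f+tg$ is regular for all $t\in[0,1]$ and apply Corollary~\ref{cor:path}. Averaging the Taylor expansions of $f$ from $x$ to the vertices of a simplex containing $x$ gives $\|g(x)-f(x)\|\le LD^2/2$. So if $F_t(x)=0$, then $\|f(x)\|<L\rho^2$, and hence $\sigma_{T(x)}(x)\ge L\rho$. Choose a right inverse $E:\RR^m\to\RR^{T(x)}$ of $Df(x)$ with $\|E\|\le1/(L\rho)$.

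Let $U$ be a ball about $x$ of radius at most $D$ that meets only simplices containing $x$. Let $y,y+Eu\in U\cap R$. We integrate along the segment between these points, using the Lipschitz bound for $f$ and Lemma~\ref{lem:gradient} for $g$. This gives
\[
\|F_t(y+Eu)-F_t(y)-u\|\le LD(\log_2n+3)\|Eu\|\le\frac{D(\log_2n+3)}\rho\,\|u\|,
\]
which is \eqref{eq:regular}.
\end{proof}

\begin{remark}
The Coxeter triangulation of type $\widetilde A_n$ is the image of the Freudenthal--Kuhn triangulation of $\RR^{n+1}$ under the orthogonal projection $\Pi$ along $(1,\dots,1)$. The projection reduces the diameters of the top simplices by a factor less than $3$. If the Jacobian of $f$ is $L$-Lipschitz on all of $\RR^n$, we may apply Lemma~\ref{lem:gradient} to $f\circ\Pi$. So Theorem~\ref{thm:upper} also holds for this triangulation, up to an absolute constant.
\end{remark}

The logarithm in Theorem~\ref{thm:upper} is necessary. The reason is the logarithmic growth of the triangular truncation of the Hilbert matrix \citep{KP}. We use Hilbert's inequality in the following form: the matrix $K$ with $K_{kj}=1/(k-j)$ for $k\ne j$ and $K_{kk}=0$ has norm at most $\pi$ \citep[see][]{MV}.

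\begin{theorem}\label{thm:lower}
There is an absolute constant $c$ with the following property. For all sufficiently large $n$ and all $m$ with $n/2\le m\le n$, there are a smooth map $f:R\to\RR^m$ and a tiling of $R$ by cubes of diameter $D\le c\rho/\ln n$ such that $\cV(f)$ is connected and $\cV(g)$ is not.
\end{theorem}

\begin{proof}
First let $m=n$. Let $S$ be the diagonal matrix with entries $(-1)^k$, and put $H=(SK-KS)/(2\pi)$. Then $H$ is symmetric and $\|H\|\le1$. Its entries are $H_{kj}=(-1)^k/(\pi(k-j))$ when $k-j$ is odd, and zero otherwise. Fix a smooth function $\eta$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and let
\[
q(x)=\tfrac12\,\eta(\|x\|)\,x^{\mathsf T}Hx.
\]
The gradient and Hessian of $q$ are bounded in norm by a constant $M\ge1$ that does not depend on $n$. Put $\kappa=1/(2M)$ and $D=20M/\ln(n/2)$, and take $n$ so large that $D\le1$. Let $h=D/\sqrt n$ and $R=[-a,a]^n$, where $a\ge4$ is a multiple of $h$. Let $\widehat q$ be the interpolant of $q$.

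The simplex $\tau$ with vertices $h(e_1+\dots+e_k)$, for $0\le k\le n$, lies in the unit ball. So the gradient $\gamma$ of $\widehat q$ on $\tau$ has entries $\gamma_k=h\sum_{j<k}H_{kj}$, and
\[
|\gamma_k|=\frac h\pi\sum_{\substack{0<r<k\\ r\text{ odd}}}\frac1r\ \ge\ \frac h{2\pi}\ln k.
\]
Keeping only the indices $k\ge n/2$ gives $\|\gamma\|\ge D\ln(n/2)/9$. Hence $\kappa\|\gamma\|>1$.

Let $\omega=-\gamma/\|\gamma\|$, and let $x_0$ be any interior point of $\tau$. Put $y=x_0+\kappa\widehat q(x_0)\omega$, so that $\|y\|\le2$. Define
\[
f(x)=x+\kappa q(x)\omega-y,\qquad\text{so that}\qquad g(x)=x+\kappa\widehat q(x)\omega-y.
\]
The Jacobian of $f$ is within $1/2$ of the identity and has Lipschitz constant $L=1/2$. Also $\|f\|\ge2$ on $\partial R$. Therefore $\rho\ge1$. By the contraction principle, $f$ has exactly one zero in $\RR^n$. It lies in $R$, since $f(x)=x-y\neq0$ for $\|x\|>2$.

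On the other hand, $g(x_0+t\omega)=\xi(t)\omega$, where
\[
\xi(t)=t+\kappa\big(\widehat q(x_0+t\omega)-\widehat q(x_0)\big).
\]
We have $\xi(0)=0$ and $\xi'(0)=1-\kappa\|\gamma\|<0$. Where the line $x_0+t\omega$ meets $\partial R$, we have $|t|\ge3$ and $\widehat q=0$, so $\xi(t)$ has the sign of $t$. Thus $g$ has at least three zeros. The zero $x_0$ is isolated, because the Jacobian determinant of $g$ on $\tau$ is $1-\kappa\|\gamma\|\neq0$. So $\cV(g)$ is not connected.

For $n/2\le m<n$, carry out this construction in $\RR^m$ and add $n-m$ variables on which $f$ does not depend. The interpolant does not depend on them either, since Freudenthal--Kuhn simplices project to Freudenthal--Kuhn simplices. Both zero sets are multiplied by a cube. We still have $\rho\ge1$, and $D$ grows by a factor of at most $\sqrt2$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the optimal order in particular for manifolds of fixed dimension in a large ambient space, which is the setting of \citet{BKW}. We do not claim that the logarithm is needed for hypersurfaces.

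\section{Examples}\label{sec:examples}

These examples show what the predicate $C$ allows and why its hypotheses are needed. In all of them, $\Sigma=\{0\}$.

\begin{example}
Let $R=[-1,1]^n$ and $f=x_n-u(x_1,\dots,x_{n-1})$, where $u$ is any $C^1$ function enclosed by $[-1/4,1/4]$. Divide $R$ into $4^n$ equal cubes. Those on which $|x_n|\ge1/2$ exclude the zero set. The others have $n\in T(B)$ and $\partial_nf=1$. So Corollary~\ref{cor:grid} applies on this grid, however rapidly $u$ oscillates. The zero set can have arbitrarily many components inside one cube, and the approximation does not reproduce them there.
\end{example}

\begin{example}
Consider the interval matrix
\[
J=\begin{pmatrix}1&[0,1]&[-1,0]\\ {[-1,1]}&1&1\end{pmatrix}.
\]
Its last two columns are parallel only when both equal $(0,1)^{\mathsf T}$, and the first column is never parallel to that vector. So every member of $J$ has rank two, and $C$ accepts an interior box with this enclosure. Yet each of the three $2\times2$ submatrices has a singular member. Thus, in higher codimension, $C$ is strictly weaker than asking for a nonsingular square submatrix of the enclosure.
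\end{example}

\begin{example}\label{ex:necessary}
Let $m\le n$, and suppose that the interior of $J$ contains a matrix of rank less than $m$. Then it contains a matrix $A$ of rank exactly $m-1$. Let $\ell$ be a unit vector with $\ell^{\mathsf T}A=0$, and let $x_0$ be the center of a box $B$. Let $b$ be a smooth function of $\|x-x_0\|$ that equals $1$ near $\partial B$ and has one simple zero as a function of the radius. For small $\varepsilon>0$, both
\[
A(x-x_0)+\varepsilon\ell\qquad\text{and}\qquad A(x-x_0)+\varepsilon b(x)\ell
\]
conform to the label $(0,J)$, and they agree near $\partial B$. The first has no zeros. The second vanishes transversely on a sphere of dimension $n-m$. So this label does not determine the isotopy type, even together with the values on $\partial B$.
\end{example}

\begin{example}
The coordinate directions in Definition~\ref{def:label} cannot be replaced by arbitrary directions. The function $f=x_2$ increases along $(1,1)$ where $x_1\le0$, and along $(-1,1)$ where $x_1\ge0$. The same is true of
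\[
g=\varepsilon-|x_1|-\tfrac12|x_2|.
\]
No $C^1$ function with positive derivatives in these directions has a local extremum, so none has a closed curve of zeros. But $\cV(g)$ is a closed curve for every small $\varepsilon>0$.
\end{example}

\end{document}
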